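\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym,bm}
\usepackage[all]{xy}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\V}{{\mathbb{V}}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\oZ}{\overline{\Z}}
\newcommand{\oF}{\overline{\F}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\Spf}{\mathrm{Spf}\,}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ssp}{\mathrm{sp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ch}{{\mathcal C}}
\newcommand{\Eh}{{\mathcal E}}
\newcommand{\Fh}{{\mathcal F}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Jh}{{\mathcal J}}
\newcommand{\Lh}{{\mathcal L}}
\newcommand{\Mh}{{\mathcal M}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\oOh}{\overline{\Oh}}
\newcommand{\ea}{{\mathfrak a}}
\newcommand{\emm}{{\mathfrak m}}
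\newcommand{\eo}{{\mathfrak o}}
\newcommand{\eD}{{\mathfrak D}}
\newcommand{\eS}{{\mathfrak S}}
\newcommand{\eW}{{\mathfrak W}}
\newcommand{\eX}{{\mathfrak X}}
\newcommand{\eY}{{\mathfrak Y}}
\newcommand{\blambda}{\bm{\lambda}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent {\bf Proof}\ }{\mbox{}\hspace*{\fill} $\Box$\medskip}

\begin{document}
\title{Representations attached to vector bundles and Nori's fundamental group scheme, a comparison modulo powers of $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{The comparison and its converse}
\label{sec:1}

Deninger and Werner attach a $p$-adic representation of the fundamental group to every vector bundle with strongly semistable reduction of degree zero, see \cite{DW1} for curves and \cite{DW2} for smooth complete varieties. W\"urthen \cite{W} extended the construction to proper rigid spaces. For curves, Deninger \cite{D} showed that modulo the maximal ideal this representation factors over the specialization map and is given by Nori's fundamental group scheme of the reduced special fibre. In \cite{DW2} his theorem is carried over to higher dimensions. These results involve only the geometric points of Nori's group, so they do not see its infinitesimal part. We lift the comparison to the whole group scheme and then study how much information it carries in either direction.

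Let $\eo$ be the valuation ring of $\C_p$, with maximal ideal $\emm$ and residue field $k=\oF_p$. The letters $s,t,\delta,\varepsilon$ stand for rational numbers, positive unless stated otherwise. We write $p^t$ for an element of valuation $t$, where $p$ has valuation $1$, and set $\eo_t=\eo/p^t$. An index $t$ on a scheme or a bundle means base change to $\eo_t$. For $t\le 1$ the ring $\eo_t$ is a $k$-algebra.

Consider a connected reduced proper $\oQ_p$-scheme $X$ of any dimension and a model $\eX$ of $X$, that is, a proper flat finitely presented $\oZ_p$-scheme with generic fibre $X$. Set $Z=\eX_k^{\red}$. Let $x\in X(\C_p)=\eX(\eo)$ be a point with reduction $z\in Z(k)$, and put
\[
I=\ker\big(\ssp:\pi_1(X,x)\longrightarrow\pi_1(Z,z)\big)\;.
\]
A representation of $\pi_1(X,x)$ is called {\it unramified} if $I$ acts trivially. A bundle on $Z$ is {\it strongly semistable of degree zero} ($sss$) if its pullback to every smooth projective curve over $Z$ is semistable of degree zero. A bundle $\Eh$ on $\eX_{\eo}$ has {\it $sss$-reduction} if $\Eh|_Z$ is $sss$. In this case there is a continuous representation $\rho_{\Eh}$ of $\pi_1(X,x)$ on the free $\eo$-module $\Eh_x$. We recall its construction in section~\ref{sec:2}.

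We fix the following data.\\
i) A finite extension $K$ of $\Q_p^{\mathrm{nr}}$, of ramification index $e$, and a descent of $\eX$ to $\eo_K$. Then $\eX_{1/e}=\eX_k\otimes_k\eo_{1/e}$. We require that $x$ becomes the constant point $z$ in $\eX_{1/e}$. This holds for $x\in X(K)$, and for any $x$ after enlarging $K$.\\
ii) An integer $n\ge1$ such that the $n$-th power of the nilradical of $\eX_k$ is zero. If $\eX_k$ is reduced we take $n=1$.

Set $R=\eo/p^{1/en}$. Then $Z_R=Z\otimes_kR$ is a closed subscheme of $\eX_{\eo}$. Let $\pi(Z,z)$ be Nori's fundamental group scheme \cite{N}, so that $\pi(Z,z)(k)=\pi_1(Z,z)$. By Proposition \ref{p:lambda}, the restriction of $\Eh$ to $Z_R$ defines an algebraic representation $\blambda_{\Eh}$ of $\pi(Z,z)_R$ on $\Eh_x\otimes R$. Its reduction modulo $\emm$ is Nori's representation attached to $\Eh|_Z$. If $\Eh$ is defined over $\eo_K$, then $\blambda_{\Eh}$ is simply the base change of Nori's representation to $R$.

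\begin{theorem}
\label{t1}
There is a canonical continuous homomorphism
\[
\Sp:\pi_1(X,x)\longrightarrow\pi(Z,z)(R)
\]
whose reduction modulo $\emm$ is $\ssp$, such that for every bundle $\Eh$ on $\eX_{\eo}$ with $sss$-reduction the following diagram commutes:
\[
\xymatrix{
\pi_1(X,x)\ar[rr]^{\rho_{\Eh}}\ar[d]_{\Sp} && \GL(\Eh_x)\ar[d]\\
\pi(Z,z)(R)\ar[rr]^{\blambda_{\Eh}(R)} && \GL(\Eh_x\otimes R)\;.
}
\]
\end{theorem}

Here $\pi(Z,z)(R)$ is the inverse limit of the discrete groups $G(R)$, for $G$ running over the finite quotients of $\pi(Z,z)$. Reducing the diagram modulo $\emm$ gives the theorems of \cite{D} and \cite{DW2}.

For curves with good reduction we can say exactly how much more $\Sp$ sees than $\ssp$, and we obtain a converse to Deninger's theorem. Let $I'$ be the kernel of the map from $I$ to its maximal pro-$p$ quotient.

\begin{theorem}
\label{t2}
Let $\eX$ be a smooth projective curve over $\oZ_p$.\\
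{\bf a} The kernel of $\Sp$ is $I'$. The same is true for the reduction of $\Sp$ modulo $p^t$, for every $t\le1/e$.\\
{\bf b} Let $t$ be arbitrary and let $V$ be a continuous representation of $\pi_1(X,x)$ on a free $\eo_t$-module of finite rank. Then $V$ is a subquotient of $\rho_{\Eh}\otimes\eo_t$ for some $\Eh$ with $sss$-reduction on $\eX_{\eo}$ if and only if $V\otimes k$ is unramified.
\end{theorem}

There is no condition on $p$ or $e$. By {\bf a}, the points of Nori's group over an arbitrarily small thickening $\eo_t$ of $k$ detect the whole pro-$p$ fundamental group of $X$. For genus $g$ this group has $2g$ generators, whereas at most $g$ of them survive in $\pi_1(Z,z)$. By {\bf b}, Deninger's theorem is the only constraint on subquotients of the $\rho_{\Eh}$ modulo powers of $p$. Proposition \ref{p:coeff} gives a more precise statement on matrix coefficients.

In the other direction we recover the bundle from the representation. Recall that a reduced $k$-scheme of finite type is {\it weakly normal} if, on each affine open, every element of the total ring of fractions with regular $p$-th power is regular. Normal schemes and schemes with normal crossings have this property. Let $F$ denote the absolute Frobenius.

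\begin{theorem}
\label{t3}
Let $\eX$ have any dimension and assume that $\eX_k$ is reduced and weakly normal. Set $c=1/(p-1)$. Let $\Eh,\Fh$ be bundles on $\eX_{\eo}$ with $sss$-reduction.\\
{\bf a} Let $t>c$ and let $\phi:\Eh_x/p^t\to\Fh_x/p^t$ be a $\pi_1(X,x)$-equivariant linear map. Then $\phi$ modulo $p^{t-c}$ is the fibre of a unique morphism $\Eh_{t-c}\to\Fh_{t-c}$. In particular $\rho_{\Eh}\otimes\eo_t$ determines $\Eh_{t-c}$, and hence Nori's algebraic representation attached to $\Eh_k$.\\
{\bf b} Let $j\ge0$ be an integer. If $\rho_{\Eh}\otimes\eo_t$ is unramified for some $t>c/p^j$, then $F^{j*}\Eh_k$ becomes trivial on a finite \'etale covering of $Z$.\\
{\bf c} If $e<p-1$, the image of $\Sp$ is not contained in $G'(R)$ for any closed subgroup scheme $G'\subsetneq\pi(Z,z)$.
\end{theorem}

Part {\bf c} extends the surjectivity of Grothendieck's specialization map to Nori's group scheme. Together, the first and third theorems tell us how far the factorization over $\ssp$ persists.

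\begin{cor}
\label{c4}
Let $\eX$ be as in theorem \ref{t3} and let $\Eh$ be defined over $\eo_K$, with $sss$-reduction. Let $h\ge0$ be minimal such that $F^{h*}\Eh_k$ becomes trivial on a finite \'etale covering. Let $\tau$ be the supremum of the $t$ for which $\rho_{\Eh}\otimes\eo_t$ is unramified. Then $\tau\ge1/ep^h$, and for $h\ge1$ we have
\[
\frac{1}{e\,p^h}\;\le\;\tau\;\le\;\frac{1}{(p-1)\,p^{h-1}}\;.
\]
If $e<p-1$, then $\rho_{\Eh}$ is unramified modulo $p^{1/ep^j}$ if and only if $j\ge h$.
\end{cor}

The constant $c$, the condition $e<p-1$ and the upper bound for $\tau$ are optimal by Example \ref{e1}. Weak normality cannot be dropped from theorem \ref{t3}, nor good reduction from theorem \ref{t2}, see Examples \ref{e2} and \ref{e3}. We do not determine the kernel of $\Sp$ for a general curve with bad reduction.

The construction in section \ref{sec:2} is W\"urthen's, adapted to bundles which need not lift to characteristic zero. This adaptation is needed because torsors on $Z$ need not lift to $\eX$; for torsors on the model itself see \cite{A}. The perfectoid covering of a curve used for theorem \ref{t2} goes back to Pilloni--Stroh \cite{PS} and Hansen, see \cite{BGH}. Full faithfulness of $\Eh\mapsto\rho_{\Eh}$ without truncation is known from \cite{X} and \cite{W}. For smooth models the constant $c$ comes from a standard computation in a toric tower, cf.\ \cite{F}, \cite{BMS} and \cite{MW}. The bound in theorem \ref{t3} {\bf c} is the one familiar from Raynaud's work on commutative group schemes \cite{R}.

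\section{$sss$-bundles and local systems over $\eo_t$}
\label{sec:2}

We start with the following known result.

\begin{theorem}
\label{t:sss}
For a vector bundle $H$ on a reduced connected proper scheme $Z$ over $k=\oF_p$ the following are equivalent:\\
{\bf 1} $H$ is $sss$.\\
{\bf 2} For some $j\ge0$ the bundle $F^{j*}H$ becomes trivial on a finite \'etale covering.\\
{\bf 3} $H$ is essentially finite, i.e.\ it comes from a representation of $\pi(Z,z)$.
\end{theorem}

For projective $Z$ see \cite{DW2} Theorem 2.2 and Corollary 2.5. The equivalence of {\bf 1} and {\bf 2} for proper $Z$ is in \cite{W} section 4. If {\bf 2} holds, the structure group of $F^{j*}H$ reduces to a finite subgroup of $\GL_r(k)$. That of $H$ then reduces to the preimage of this subgroup under the $j$-th Frobenius isogeny of $\GL_r$, which gives {\bf 3}. It is clear that {\bf 3} implies {\bf 1}. Note that extensions of $sss$-bundles are $sss$.

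\begin{prop}
\label{p:lambda}
A bundle $\Hh$ on $Z_R$ with $\Hh|_Z$ $sss$ defines a representation $\blambda_{\Hh}$ of $\pi(Z,z)_R$ on $\Hh_z$. For $\Hh=H\otimes_kR$ it is the base change of Nori's representation on $H_z$. In general there is a surjection $H'\otimes_kR\to\Hh$, with $H'$ an $sss$-bundle on $Z$, which is equivariant on the fibres at $z$.
\end{prop}

\begin{proof}
The ring $R$ is a filtered union of finite local $k$-algebras $R'$, so $\Hh$ descends to a bundle $\Hh'$ on some $Z_{R'}$. The direct image $H'$ of $\Hh'$ on $Z$ is an iterated extension of copies of $\Hh|_Z$, hence $sss$. Since $R'$ acts on $H'$, the group $\pi(Z,z)$ acts $R'$-linearly on $H'_z=\Hh'_z$. Base change to $R$ gives $\blambda_{\Hh}$, which does not depend on the choices. The surjection is the natural map $H'\otimes_kR\to\Hh'\otimes_{R'}R$.
\end{proof}

For a reduced rigid space $Y$ over $\C_p$ consider the \'etale sheaves
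\[
\Oh_t=\Oh^+/p^t\qquad\mbox{and}\qquad\oOh=\Oh^+/\emm\Oh^+=\varinjlim_{t\to0}\Oh_t\;.
\]
We denote the rigid space attached to $X_{\C_p}$ again by $X$. It has the same finite \'etale coverings as the scheme $X$. We use three facts.

{\bf A} A section of $\Oh_t$ has values in $\eo_t$ at the points of $Y(\C_p)$. For $s\le t$ it is divisible by $p^s$ if and only if all its values are. If $Y$ is quasicompact and the section is non-zero, the valuations of its values attain their minimum. This is the maximum principle.

{\bf B} For $t\le1$ the $p$-th power map is an isomorphism $\Oh_{t/p}\to\Oh_t$. It is injective by {\bf A}. It is surjective because locally $f$ or $f+1$ is a unit of $\Oh^+$, and units have $p$-th roots \'etale locally. In particular $\oOh$ is perfect.

{\bf C} For proper $Y$ the kernel and cokernel of $H^i(Y,\F_p)\otimes\eo_t\to H^i(Y,\Oh_t)$ are killed by $\emm$ if $t=p^{-j}$ with $j\ge0$. For $t=1$ this is Scholze's primitive comparison theorem, \cite{S2} Theorem 3.17. The other cases follow by {\bf B}.

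\begin{lemma}
\label{l:h0}
If $Y$ is proper and connected, then $H^0(Y,\Oh_t)=\eo_t$ for all $t$. The functor $\V\mapsto\V\otimes\Oh_t$ is a tensor equivalence from local systems of finite free $\eo_t$-modules with finite monodromy to $\Oh_t$-modules which become finite free on a finite \'etale covering.
\end{lemma}

\begin{proof}
Suppose that a non-zero section vanishes at some point. Divide it by the largest possible power of $p$ and reduce modulo $p^{\eta}$ for a small $\eta=p^{-j}$. We get a section of $\Oh_{\eta}$ which is zero at one point and a unit at another. By {\bf C} its product with $p^{\eta/2}$ is constant, a contradiction. The second assertion follows from the first by Galois descent.
\end{proof}

If $Y'\to Y$ is a connected finite \'etale covering on which $\V\otimes\Oh_t$ is free and $y\in Y'(\C_p)$ lies over the base point, the monodromy is given by
\begin{equation}
\label{eq:mon}
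\gamma\longmapsto(\gamma y)^*\circ(y^*)^{-1}\;.
\end{equation}
Here $y^*$ and $(\gamma y)^*$ are the evaluation isomorphisms on $H^0(Y',\V\otimes\Oh_t)$.

\begin{lemma}
\label{l:lift}
Let $(Y_i)$ be a cofiltered system of finite \'etale coverings of a quasicompact separated space $Y$. Assume that $\emm$ kills $\varinjlim H^1(Y_i,\Oh_{\eta})$ for all $\eta=p^{-j}$. Let $\Mh$ be a locally free $\Oh_t$-module of finite rank and $b$ a basis of $\Mh/p^{\varepsilon}$, where $\varepsilon\le t$. Then for every $s<t$ there is a basis of $\Mh/p^s$ on some $Y_i$ which agrees with $b$ modulo some $p^{\varepsilon'}$.
\end{lemma}

\begin{proof}
Choose $\eta=p^{-j}\le\min(\varepsilon,t-s)$. Suppose we have a basis $b'$ of $\Mh/p^a$ on some $Y_i$, where $\eta\le a<s$. Consider the exact sequence
\[
0\longrightarrow\Mh/p^{\eta}\xrightarrow{\;p^a\;}\Mh/p^{a+\eta}\longrightarrow\Mh/p^a\longrightarrow0\;.
\]
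As $\Mh/p^{\eta}$ is free, $p^{\eta/2}b'$ lifts to $\Mh/p^{a+\eta}$ after increasing $i$. The lifts are divisible by $p^{\eta/2}$. The quotients are sections of $\Mh/p^{a+\eta/2}$ which agree with $b'$ modulo $p^{a-\eta/2}$, so they form a basis. Starting from $a=\varepsilon$, we reach $s$ in finitely many steps, and we may take $\varepsilon'=\min(s,\eta/2)$.
\end{proof}

By {\bf C}, the lemma applies to the system of all pointed connected finite \'etale coverings of a proper connected space.

Now let $T$ be either $\eX_t$ for some $t$, or $Z_R$, in which case we set $t=1/en$. The specialization of points gives a morphism of ringed sites $(X_{\mathrm{\acute{e}t}},\Oh_t)\to T$. For $T=Z_R$ we have to note that a local function $f$ on $\eX_{\eo_K}$ vanishing on $Z$ has $f^n$ divisible by $p^{1/e}$, so that $f\in p^{1/en}\Oh^+$. We write $\Hh^+$ for the pullback of a bundle $\Hh$ on $T$.

\begin{prop}
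\label{p:rho}
Let $\Hh$ be a bundle on $T$ such that $\Hh|_Z$ is $sss$. For every $s<t$ we have $\Hh^+/p^s=\V_s\otimes\Oh_s$ with a local system $\V_s$ as in Lemma \ref{l:h0}. There is a unique representation $\rho_{\Hh}$ of $\pi_1(X,x)$ on $\Hh_x$ whose reduction modulo $p^s$ is the monodromy $\rho_s$ of $\V_s$ for all $s<t$. It has open kernel. It is functorial in $\Hh$ and compatible with tensor products, with reduction to smaller $t$ and with pullback along morphisms of models.
\end{prop}

\begin{proof}
Finite \'etale coverings of $Z$ lift to $\eX$. So by theorem \ref{t:sss} some Frobenius pullback of $\Hh^+\otimes\oOh$ is free on a connected finite \'etale covering of $X$. Since $\oOh$ is perfect, $\Hh^+\otimes\oOh$ itself is free there. By quasicompactness a basis lifts to $\Hh^+/p^{\varepsilon}$ for some $\varepsilon$. Lemmas \ref{l:lift} and \ref{l:h0} now give the $\V_s$.

An element of $\eo_t$ is determined by its reductions modulo $p^s$ for $s<t$. This gives the uniqueness of $\rho_{\Hh}$ and all the compatibilities. It remains to prove existence.

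The group $\pi_1(X,x)$ is topologically finitely generated by \cite{SGA1} X 2.9, and hence so is its open subgroup $\ker\rho_{t/2}$. For $t/2\le s<t$ the image of this subgroup under $\rho_s$ is abelian and killed by a power of $p$ independent of $s$. Therefore all $\rho_s$ factor over one finite quotient. Let $Y\to X$ be the corresponding covering. For any $y,y'\in Y(\C_p)$, evaluation of global sections gives compatible isomorphisms $\Hh_y/p^s\to\Hh_{y'}/p^s$. By \eqref{eq:mon} it suffices to show that they come from an isomorphism $\Hh_y\to\Hh_{y'}$.

Any two points of $Y$ are joined by a chain of irreducible curves. So we may assume that $y,y'$ lie in the image of a connected smooth projective curve $D\to Y$. Choose a model $\eD$ of $D$ over $\eo$ mapping to $\eX$. Then $T\times_{\eX}\eD$ is defined in $\eD_{2t}$ by a nilpotent ideal. The pullback of $\Hh$ extends to $\eD_{2t}$, because the obstructions lie in second cohomology groups of a curve. By Lemma \ref{l:lift} applied to this extension, $\Hh^+$ itself is free on a connected finite \'etale covering of $D$. Evaluation of a basis at points above $y$ and $y'$ gives the required isomorphism.
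\end{proof}

For a bundle $\Eh$ on $\eX_{\eo}$ with $sss$-reduction we get $\Eh_t^+=\V_t\otimes\Oh_t$ for all $t$, and $\rho_{\Eh}$ is the limit of the $\rho_{\Eh_t}$. This is the representation of \cite{W}. For smooth $X$ it agrees with the one of \cite{DW1} and \cite{DW2}. Indeed, these papers use formula \eqref{eq:mon} on a covering which is \'etale only near $x$, and by Lemma \ref{l:h0} the two formulas agree on a connected component of the fibre product of the two coverings.

\section{Proof of theorem \ref{t1}}
\label{sec:3}

For an $sss$-bundle $H$ on $Z$, Proposition \ref{p:rho} gives a representation $\rho_{H\otimes R}$ on $H_z\otimes R$. For fixed $\gamma\in\pi_1(X,x)$ the automorphisms $\rho_{H\otimes R}(\gamma)$ are functorial in $H$ and compatible with tensor products. They form a tensor automorphism of the fibre functor $H\mapsto H_z\otimes R$. By theorem \ref{t:sss} this is an element of $\pi(Z,z)(R)$, which we call $\Sp(\gamma)$. The map $\Sp$ is a homomorphism. It is continuous since each $\rho_{H\otimes R}$ has open kernel.

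Let $\Hh$ be the restriction of $\Eh$ to $Z_R$. Then $\Hh^+=\Eh^+_{1/en}$, and so $\rho_{\Hh}=\rho_{\Eh}\otimes R$. Choose $H'\otimes R\to\Hh$ as in Proposition \ref{p:lambda}. The surjection $H'_z\otimes R\to\Hh_z$ is equivariant for $\pi_1(X,x)$ by functoriality of $\rho$, and for $\pi(Z,z)_R$ by construction. On its source, $\gamma$ and $\Sp(\gamma)$ act in the same way. Hence they do so on its target, and the diagram commutes.

Finally let $q:\eY\to\eX$ be finite \'etale and let $H$ be the restriction of $q_*\Oh$ to $Z$. Then $(H\otimes R)^+$ is the tensor product of $\Oh_{1/en}$ with the permutation local system of $q$. Thus $\Sp(\gamma)$ acts on $H_z\otimes R$, the module of functions on $q^{-1}(z)$, through the permutation $\ssp(\gamma)$. These representations are jointly faithful on $\pi(Z,z)(k)=\pi_1(Z,z)$. So $\Sp$ reduces to $\ssp$. \hfill$\Box$

\medskip

We note two facts for later use. First, a finite subgroup of $\GL_r(\eo_t)$ which is trivial modulo $\emm$ is a $p$-group. Hence $\Sp(I)$ and all $\rho_{\Eh}(I)$ are pro-$p$ groups. Second, if $\eX_k$ is reduced then $\ssp$ is surjective. Indeed, a connected finite \'etale covering $\eY$ of $\eX$ has $H^0(\eY_k,\Oh)=k$, so that its generic fibre is connected.

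\section{Proof of theorem \ref{t2}}
\label{sec:4}

In this section $\eX$ is a smooth projective curve. Every bundle on $\eX_t$ lifts to $\eX_{\eo}$. To see this, descend it to a finite extension of $K$, lift it formally using the vanishing of $H^2$, and apply Grothendieck's existence theorem.

Set $\Gamma=\pi_1(X,x)/I'$. For a profinite group $\Delta$ write $C(\Delta,\eo_t)$ for the locally constant functions $\Delta\to\eo_t$. Let $\Ch_t\subset C(\pi_1(X,x),\eo_t)$ be the set of matrix coefficients
\[
\gamma\longmapsto\ell(\rho_{\Eh}(\gamma)w)\;,\qquad w\in\Eh_x/p^t\;,\quad\ell:\Eh_x/p^t\to\eo_t\mbox{ linear}\;,
\]
where $\Eh$ runs over the bundles with $sss$-reduction. Direct sums and tensor products show that $\Ch_t$ is an $\eo_t$-algebra. It is stable under left and right translations.

\begin{prop}
\label{p:coeff}
For every $t$ we have
\[
\Ch_t=C(\pi_1(Z,z),\eo_t)+\emm\,C(\Gamma,\eo_t)\;.
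\]
In other words, $\Ch_t$ consists of all locally constant functions on $\Gamma$ whose reduction modulo $\emm$ factors over $\ssp$.
\end{prop}

Let us first deduce theorem \ref{t2}. We know that $I'\subset\ker\Sp$. For $t\le1/e$ the functions in $\Ch_t$ factor over $\Sp$ modulo $p^t$ by theorem \ref{t1}. They separate the points of $\Gamma$ by the proposition. This proves {\bf a}.

Now let $V$ be as in {\bf b}, with $V\otimes k$ unramified. Then $I$ acts through a $p$-group, so the matrix coefficients of $V$ lie in $\Ch_t$. The coordinate functions of $V$ give an embedding $V\hookrightarrow\Ch_t^r$ which is equivariant for right translation. Every element of $\Ch_t$ lies in the image of an equivariant map $\Eh_x/p^t\to\Ch_t$. Taking a direct sum of bundles, we see that $V$ is a subquotient of some $\Eh_x/p^t$.

Conversely, let $V$ be a quotient of a subrepresentation $M$ of $\Eh_x/p^t$. We may assume that $M$ is finitely generated. By elementary divisors every linear form $M\to\eo_t$ extends to $\Eh_x/p^t$. So the matrix coefficients of $V$ lie in $\Ch_t$, and $V\otimes k$ is unramified. This proves {\bf b}.

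\medskip

We turn to the proposition. It does not depend on the base point, and it is trivial in genus zero. So we assume that $x\in X(\oQ_p)$ and that $\eX$ is embedded in its Jacobian $\Jh$, with $x$ mapping to $0$. Let $q_m:\eX(m)\to\eX$ be the pullback of the multiplication by $p^m$. It is a torsor under the finite flat group scheme $\Jh[p^m]$. Its generic fibre $X(m)$ is a connected \'etale covering of $X$, pointed by $0$. We use the model $\eX(m)$ as it stands, without normalizing it.

\begin{lemma}
\label{l:perfd}
Let $\eS\subset\Jh$ be either $\eX$ or the zero section, and let $\eW$ be an affine open in the $p$-adic completion of $\Jh_{\eo}$. Write $[p^m]^{-1}(\eS\cap\eW)=\Spf A(m)$, with generic fibre $U(m)$. For every $t$, the ideal $\emm$ kills $\varinjlim H^1(U(m),\Oh_t)$ and the cokernel of
\[
\varinjlim A(m)\longrightarrow\varinjlim H^0(U(m),\Oh_t)\;.
\]
\end{lemma}

\begin{proof}
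The $p$-adic completion of $\varinjlim\Oh([p^m]^{-1}\eW)$ is a perfectoid ring, see \cite{PS} Lemme A.16 or \cite{BGH} section 2. The $p$-adic completion $S$ of $\varinjlim A(m)$ is a quotient of it. By Bhatt and Scholze, \cite{BS} Corollary 7.3 and Theorem 7.4, such a ring has a universal map $S\to S_{\perfd}$ to a perfectoid ring, and this map is surjective. The torsion free quotient of $S_{\perfd}$ is again perfectoid by \cite{CS} 2.1.3. Hence by \cite{BMS} Lemma 3.21 the algebra $P=S_{\perfd}[1/p]$ is a perfectoid Tate ring, and $\emm P^{\circ}$ lies in the image of $S$.

Every point $A(m)\to\eo$ extends to $S$, and therefore to $S_{\perfd}$. It follows that the maps $\Oh(U(m))\to P$ are isometries for the spectral norms. The union of their images is dense. Thus $P^{\circ}$ is the completion of $\varinjlim\Oh^+(U(m))$, and the tower $(U(m))$ is affinoid perfectoid in the sense of \cite{S1} Definition 4.3. By \cite{S1} Lemmas 3.16 and 4.10, the ideal $\emm$ kills $\varinjlim H^1(U(m),\Oh_t)$ and the cokernel of $P^{\circ}\to\varinjlim H^0(U(m),\Oh_t)$. This proves the lemma.
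\end{proof}

The next lemma is the main step.

\begin{lemma}
\label{l:glue}
Let $V$ be a representation of $\pi_1(X,x)$ with open kernel on a finite free $\eo$-module, which is trivial modulo $p^{\varepsilon}$. For every $t$ there are an $m$ and a bundle $\Fh$ on $\eX(m)_t$, trivial on the special fibre, such that $\rho_{\Fh}$ is isomorphic to the restriction of $V/p^t$ to $\pi_1(X(m),0)$.
\end{lemma}

\begin{proof}
Choose affine opens $\eW_1,\eW_2$ of the completion of $\Jh_{\eo}$ which cover $Z$, for instance the complements of two general hyperplane sections of $\Jh_k$. We use the notation of Lemma \ref{l:perfd} for $\eS=\eX$, with the indices $1$, $2$ and $12$ for $\eW_1$, $\eW_2$ and $\eW_1\cap\eW_2$.

Let $\V$ be the local system of $V$ and let $r$ be its rank. We may assume $\varepsilon\le1$. The module $\V\otimes\Oh_{\varepsilon}$ has a global basis $b$. Apply Lemma \ref{l:lift} to $\V\otimes\Oh_{t+2}$ and the towers $(U_1(m))$ and $(U_2(m))$. For large $m$ we get bases of $\V\otimes\Oh_{t+1}$ on $U_1(m)$ and on $U_2(m)$ which both agree with $b$ modulo some $p^{\varepsilon'}$, with $\varepsilon'\le1$. Modulo $p^t$ their transition matrix therefore has the form
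\[
g=1+p^{\varepsilon'}g_1\quad\mbox{with}\quad g_1\in M_r\big(H^0(U_{12}(m),\Oh_t)\big)\;.
\]
By Lemma \ref{l:perfd}, after increasing $m$ the matrix $p^{\varepsilon'/2}g_1$ is the image of some $g_2\in M_r(A_{12}(m)/p^t)$. Glue the free modules of rank $r$ over $A_1(m)/p^t$ and $A_2(m)/p^t$ by the invertible matrix $1+p^{\varepsilon'/2}g_2$. There is no cocycle condition, since only two opens are involved. The resulting bundle $\Fh$ is trivial modulo $\emm$, and $\Fh^+\cong\V\otimes\Oh_t$ on $X(m)$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{p:coeff}} \ The inclusion ``$\subset$'' follows from theorem \ref{t1}, since the groups $\rho_{\Eh}(I)$ are pro-$p$. We prove the other inclusion in four steps.

{\bf 1} {\it Let $\chi_m$ be the characteristic function of $\pi_1(X(m),0)$. Then $p^{\delta}\chi_m\in\Ch_t$ for all $\delta$.}

For any $m'$ the bundle $\Eh=q_{m'*}\Oh$ becomes trivial on $\eX(m')$, so it has $sss$-reduction. Its fibre is $\Oh(\Jh[p^{m'}]_{\eo})$, and by \eqref{eq:mon} an element $\gamma$ acts on it by translation with $-\gamma0$. Evaluating at the origin, we see that $\gamma\mapsto f(-\gamma0)$ is a matrix coefficient for every regular function $f$ on $\Jh[p^{m'}]_{\eo}$. Now apply Lemma \ref{l:perfd} to the zero section. In this case $\varinjlim H^0(U(m'),\Oh_t)$ is the ring of locally constant functions on the Tate module of $\Jh$. So for large $m'$ we can choose $f$ such that this coefficient is $p^{\delta}\chi_m$ modulo $p^t$.

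{\bf 2} {\it Let $V$ be as in Lemma \ref{l:glue} and let $f$ be a matrix coefficient of $V/p^t$. Then $p^{\delta}f\in\Ch_t$ for all $\delta$.}

Choose $m$ and $\Fh$ as in the lemma and set $\Eh=q_{m*}\Fh$. This is a bundle on $\eX_t$. Its reduction is a sum of copies of $q_{m*}\Oh$, hence $sss$. The surjection $q_m^*\Eh\to\Fh$ shows that $V/p^t$ is a quotient of $\rho_{\Eh}$ as a representation of $\pi_1(X(m),0)$. So $f$ agrees on this subgroup with an element of $\Ch_t$. Since $\Ch_t$ is a ring, step {\bf 1} gives $p^{\delta}\chi_mf\in\Ch_t$. The translates of $f$ are matrix coefficients of $V/p^t$ as well. Applying the same argument to them, translating back and summing over the cosets, we get $p^{\delta}f\in\Ch_t$.

{\bf 3} {\it If $\Delta$ is a finite $p$-group quotient of $\pi_1(X,x)$, then $\emm\,C(\Delta,\eo_t)\subset\Ch_t$.}

Let $M$ be the module of functions $\Delta\to\eo$, with the action by right translation, and let $\ea\subset\eo[\Delta]$ be the augmentation ideal. Choose $N$ with $\ea^N\subset p\,\eo[\Delta]$. For $\varepsilon\le1/(N+1)$ consider the lattice
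\[
V=\sum_{i=0}^Np^{(N-i)\varepsilon}\,\ea^iM\;,\qquad p^{N\varepsilon}M\subset V\subset M\;.
\]
We have $\ea V\subset p^{\varepsilon}V$. For the terms with $i<N$ this is clear, and for $i=N$ it follows from $\ea^{N+1}M\subset pM\subset p^{(N+1)\varepsilon}M$. So $V$ is trivial modulo $p^{\varepsilon}$. Evaluation at $1\in\Delta$ shows that every function in $p^{N\varepsilon}M$ is a matrix coefficient of $V$. Now use step {\bf 2} and let $\varepsilon$ and $\delta$ tend to zero.

{\bf 4} Let $q:\eY\to\eX$ be a pointed connected \'etale Galois covering and $\Fh$ a bundle on $\eY_{\eo}$ with $sss$-reduction. Then $q_*\Fh$ has $sss$-reduction, because $q^*q_*\Fh$ is the sum of the conjugates of $\Fh$. Moreover $\rho_{q_*\Fh}$ is induced from $\rho_{\Fh}$. So a matrix coefficient of $\rho_{\Fh}$, extended by zero, defines an element of $\Ch_t$. For $\Fh=\Oh$ this gives $C(\pi_1(Z,z),\eo_t)\subset\Ch_t$ after translation.

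Finally let $f\in C(\Gamma,\eo_t)$ factor over a finite quotient $\Delta$ of $\Gamma$. The image $\Delta_0$ of $I$ in $\Delta$ is a normal $p$-subgroup. Since $\ssp$ is surjective, $\Delta/\Delta_0$ is the group of an \'etale covering $\eY\to\eX$. On the fundamental group of the generic fibre of $\eY$, the function $f$ and its translates factor over $\Delta_0$. Apply step {\bf 3} to the smooth curve $\eY$, extend by zero and sum over the cosets. This gives $\emm f\subset\Ch_t$. \hfill$\Box$

\section{Proof of theorem \ref{t3}}
\label{sec:5}

Assume that $\eX_k$ is reduced and weakly normal. Weak normality says that $F_*\Oh/\Oh$ is torsion free, so it passes to \'etale coverings. Let $\Spf A$ be an affine open in the $p$-adic completion of $\eX_{\eo}$, with generic fibre $U$. As $A_k$ is reduced we have $A=\Oh^+(U)$, and $A/p^t\to H^0(U,\Oh_t)$ is injective for all $t$. A bar denotes reduction modulo $\emm$.

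\begin{lemma}
\label{l:local}
{\bf a} $H^0(U,\oOh)$ is the perfection $A_k^{\perf}$ of $A_k$.\\
{\bf b} If $t>c$ and $g\in H^0(U,\Oh_t)$, then $\bar g\in A_k$.\\
{\bf c} Under the same assumption, $g$ modulo $p^{t-c}$ lies in $A/p^{t-c}$.
\end{lemma}

\begin{proof}
{\bf a} Since $\oOh$ is perfect, $A_k^{\perf}$ embeds into $H^0(U,\oOh)$. Represent a section of $\oOh$ by $g\in\Oh^+(W)$, where $W$ is affinoid and $W\to U$ is \'etale and surjective. Then the \v Cech differential $dg$ has supremum norm less than $1$ on $W\times_UW$. Hence $|d(g^{p^j})|\to0$ for $j\to\infty$. The augmented \v Cech complex of $\Oh$ for $W\to U$ is an exact complex of Banach spaces, by \'etale descent for coherent sheaves \cite{JP}. The open mapping theorem gives a constant $C$ such that every $f\in\Oh(W)$ has distance at most $C|df|$ from $\Oh(U)$. So for large $j$ there is an $a\in\Oh(U)$ with $|g^{p^j}-a|<1$. Then $a\in A$ and $\bar g^{p^j}=\bar a$.

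{\bf b} By {\bf a} and weak normality it suffices to prove this on a dense open of $\mathrm{Spec}\,A_k$. So we may assume that $A$ is \'etale over $\eo\langle u_1^{\pm1},\dots,u_d^{\pm1}\rangle$. Adjoining $p^m$-th roots of the $u_i$ gives smooth algebras
\[
A_m=\bigoplus_{\alpha}A\,u^{\alpha}\;,\qquad\alpha\in\big(p^{-m}\Z\cap[0,1)\big)^d\;.
\]
Their generic fibres $U_m$ form an affinoid perfectoid tower, see \cite{S1} section 4. Fix $\delta<t-c$. By \cite{S1} Lemma 4.10 the section $p^{\delta}g$ comes from an element $\sum a_{\alpha}u^{\alpha}$ of $A_m/p^t$ for some $m$. This element is invariant under the Galois group of $U_m/U$, since $A_m/p^t$ injects into $H^0(U_m,\Oh_t)$. So for $\alpha\ne0$ the coefficient $a_{\alpha}$ is killed by $\zeta-1$ for some root of unity $\zeta\ne1$ of $p$-power order. The valuation of $\zeta-1$ is at most $c$, and hence $a_{\alpha}$ is divisible by $p^{t-c}$. Thus $p^{\delta}g\equiv a_0$ modulo $p^{t-c}$. By fact {\bf A} the element $a_0$ is divisible by $p^{\delta}$, and $\bar g$ is the reduction of $a_0/p^{\delta}$.

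{\bf c} Choose $W\to U$ as above such that $g$ lifts to $\tilde g\in B=\Oh^+(W)$. The algebra $B$ is flat and topologically of finite presentation over $\eo$, see \cite{BGR} 6.4. The map $A_k\to B_k$ is injective because $W\to U$ is surjective. Now $A/p^t\to B/p^t$ descends to a map of flat algebras over an Artinian local subring of $\eo_t$ with residue field $k$. Over such a ring, a map of flat modules which is injective modulo the maximal ideal has a free cokernel. Hence $B/(A+p^tB)$ is free over $\eo_t$, and we can write
\[
\tilde g=a+p^sf\quad\mbox{with}\quad a\in A\;,\ f\in B\;,\ s\ge0\;,
\]
where $s\ge t$ or $\bar f\notin A_k$. The quotient of $g-a$ by $p^s$ is a section of $\Oh_{t-s}$ on $U$ if $s<t$, and its reduction is $\bar f$. If $s<t-c$, part {\bf b} gives $\bar f\in A_k$, a contradiction. So $s\ge t-c$.
\end{proof}

We now prove the three parts of theorem \ref{t3}.

{\bf a} By Lemma \ref{l:h0} the map $\phi$ is the fibre of a morphism $\Eh_t^+\to\Fh_t^+$. On an affine open where $\Eh$ and $\Fh$ are free, this morphism is a matrix over $H^0(U,\Oh_t)$. By Lemma \ref{l:local} {\bf c} its reduction modulo $p^{t-c}$ is a uniquely determined matrix over $A/p^{t-c}$. These matrices glue to the required morphism. It is unique, since a morphism of local systems is determined by one fibre and $A/p^{t-c}\to H^0(U,\Oh_{t-c})$ is injective. Note that by Proposition \ref{p:rho} the argument also applies to bundles which are only given on $\eX_{t'}$ for some $t'>t$.

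{\bf b} Since $\ssp$ is surjective, we may pass to a finite \'etale covering of $\eX$ and assume that $\rho_{\Eh}\otimes\eo_t$ is trivial. Then $\Eh_t^+$ has a global basis. In terms of local bases of $\Eh$ it is given by invertible matrices over the rings $H^0(U,\Oh_t)$. The $p$-th power of a section of $\Oh_t$ is well defined as a section of $\Oh_{\min(pt,\,t+1)}$. Since $t>c/p^j$ and $c\le1$, the $p^j$-th powers of the entries of our matrices are sections of $\Oh_{t'}$ for some $t'>c$. By Lemma \ref{l:local} {\bf b} their reductions lie in $A_k$. The matrices of these reductions are invertible over $A_k^{\perf}$, hence over $A_k$. They glue to a basis of $F^{j*}\Eh_k$.

{\bf c} Here $Z_R=\eX_{1/e}$ and we can choose $t$ with $c<t<1/e$. Suppose that the image of $\Sp$ lies in $G'(R)$ with $G'\ne\pi(Z,z)$. There is a finite quotient $G$ of $\pi(Z,z)$ in which the image of $G'$ is a proper subgroup scheme. So the regular representation of $G$ contains a vector $f$ which is fixed by $G'$ but not by $G$. Let $H$ be the bundle on $Z$ attached to this representation. Then $f\otimes1\in H_z\otimes\eo_t$ is fixed by $\pi_1(X,x)$. By {\bf a}, modulo $p^{t-c}$ it is the value of a global section of $H\otimes\eo_{t-c}$. Reducing modulo $\emm$, we see that $f$ is the value at $z$ of a global section of $H$. Such values are fixed by $G$, a contradiction. \hfill$\Box$

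\medskip

\noindent{\bf Proof of Corollary \ref{c4}} \ Write Nori's representation $\blambda$ of $\Eh_k$ in a basis. Raising its matrix entries to the power $p^h$ gives the representation attached to $F^{h*}\Eh_k$. This one factors over a finite \'etale quotient $G$ of $\pi(Z,z)$, and $G(R)=G(k)$. By theorem \ref{t1}, for $\gamma\in I$ the $p^h$-th powers of the entries of $\rho_{\Eh}(\gamma)-1$ therefore vanish in $R=\eo_{1/e}$. So $\rho_{\Eh}$ is unramified modulo $p^{1/ep^h}$. The upper bound is theorem \ref{t3} {\bf b} for $j=h-1$. The last assertion follows in the same way, because $1/ep^j>c/p^j$ if $e<p-1$. \hfill$\Box$

\begin{example}
\label{e1}
\em Let $\eX$ be the canonical lift of an ordinary elliptic curve and $x=0$. Any $K$ can be used. For $h\ge1$ there is a line bundle $\Lh$ defined over $\eo_K$ such that both $\Lh$ and $\Lh_k$ have order $p^h$. A line bundle on $Z$ which becomes trivial on a finite \'etale covering has order prime to $p$. So the invariant of Corollary \ref{c4} for $\Lh$ is $h$. The character $\rho_{\Lh}$ takes values in the $p^h$-th roots of unity, and hence it is trivial modulo $p^{c/p^{h-1}}$. Thus the upper bound for $\tau$ is attained.

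For $h=1$ the characters of $\Lh$ and $\Oh$ agree modulo $p^c$, although $\Lh_k$ is not trivial. So $c$ cannot be replaced by a smaller number in theorem \ref{t3} {\bf a}. If $e\ge p-1$, theorem \ref{t1} shows that the image of $\Sp$ lies in the kernel of the non-trivial character $\pi(Z,z)\to\mu_p$ attached to $\Lh_k$. So theorem \ref{t3} {\bf c} fails for every such $e$.
\end{example}

\begin{example}
\label{e2}
\em Without weak normality there is no constant which works for all models in theorem \ref{t3} {\bf a}. Let $p\ge5$ and let $\eX'$ be an elliptic curve over $\oZ_p$ with equation $v^2=u^3+au+b$. For an integer $N\ge1$ the cubic $\eX$ with equation $v^2=u^3+p^{4N}au+p^{6N}b$ is another model of its generic fibre. Its special fibre is reduced and has a cusp. Choose a point $P$ of $\eX$ whose coordinates are units. Then $\Lh=\Oh(P-0)$ has non-trivial $sss$-reduction on $\eX$. On $\eX'$ the point $P$ is congruent to $0$ modulo $p^N$, so the corresponding bundle is trivial modulo $p^N$. The character of a line bundle depends only on its generic fibre, by \cite{DW1}. Hence $\rho_{\Lh}$ is trivial modulo $p^N$.
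\end{example}

\begin{example}
\label{e3}
\em Let $X$ be a Tate curve and $\eX$ a model whose special fibre $Z$ is a nodal cubic. An $sss$-bundle on $Z$ is trivial on the normalization. It is therefore given by a gluing matrix in $\GL_r(k)$, and such a matrix has finite order. So $\pi(Z,z)$ is the pro-\'etale group $\hat{\Z}$, and $\Sp=\ssp$. The kernel $I$ is isomorphic to $\hat{\Z}$ and is strictly larger than $I'$. Thus theorem \ref{t2} does not extend to all semistable curves.
\end{example}

\end{document}
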